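# Communities before edges: the sharp sample threshold of the mean-field Stochastic Ising Block Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Stochastic Ising Block Model (SIBM), a graph on $n$ vertices is drawn from a two-community stochastic block model and stays hidden. One observes $m$ independent samples of an Ising model on this graph and wants to recover the communities. We find the sample complexity, including its leading constant, when the average degree $d$ lies between polylogarithmic and $\sqrt n$ and the inverse temperature is of order $1/d$. The result covers the standard ferromagnetic Ising model at every noncritical temperature on this scale, in both the disordered and the ordered phase.

The transition is all-or-nothing. Slightly below an explicit $m^*$, no estimator beats random guessing. Slightly above it, a polynomial-time algorithm labels every vertex correctly. We also find the sharp threshold for locating the edges, which is strictly larger for polynomial degrees. Between the two thresholds, the communities can be recovered exactly although no estimator finds a positive fraction of the edges.

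## I. Introduction

When a graph from the stochastic block model (SBM) is observed, the threshold for recovering its communities is known precisely [ABH16, MNS16]. In many applications, however, one sees only the behavior of the vertices, such as votes or neural activity. The standard model for such data is an Ising model on the unobserved graph, and much is known about learning that graph from samples [SW12, Bre15]. If only the communities are wanted, can one use fewer samples than it takes to learn the graph, and how many are needed?

Ye [Ye20] introduced the SIBM to study community recovery from such data. His Ising model has an attraction along edges and a weak repulsion between other pairs. For logarithmic degrees and constant inverse temperature, he found a sharp threshold when the repulsion is strong enough that each sample is already close to the true partition. For weaker repulsion, and in particular for the standard Ising model, a single sample says almost nothing about the partition. For weak repulsion he proved a lower bound of order $\log^{1/4}n$ and asked for the true sample complexity.

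We study the weak-repulsion case in the mean-field scaling, where the degree $d$ grows and the inverse temperature $\beta$ is of order $1/d$. This differs from the scaling of [Ye20]. It is the scale of the Ising phase transition, on which every spin remains noisy. With $\rho$ the spontaneous magnetization, we show that the threshold is

$$
m^*=\frac{1}{\beta^2(1-\rho^2)^2}\times
\begin{cases}2\big(\sqrt{\log n}-\sqrt{\log d}\big)^2, & d\le n^{1/4},\\[2pt] \log(n/d^2), & n^{1/4}\le d\ll\sqrt n .\end{cases}
$$

For locating edges, the last factor is replaced by $2\log(n/d)$. At $d=n^{1/4}$, for example, one third of the samples needed to find any positive fraction of the edges suffices to label all vertices.

**Related works:** The closest work besides [Ye20] is the Ising blockmodel of Berthet, Rigollet and Srivastava [BRS19], which amounts to replacing the random graph by its expectation. In the phases considered here, that model needs order $n\log n$ samples. Our threshold is $o(n)$, so the randomness of the graph makes the problem easier. The equilibrium behavior of the Ising model on an SBM is studied in [BJS26]. Community recovery from vertex observations is treated with Bayesian heuristics in [Pei19], and for other observation models in [SST20, CO24].

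The two-case factor in $m^*$ is the Ingster–Donoho–Jin boundary for detecting a sparse Gaussian mixture [Ing97, DJ04]. Sparse detection in a known Ising model is studied in [MMY18].

Several of our tools are borrowed. Entrywise likelihood weights appear in [LMX15, PWBM18]. The semidefinite program and its certificate follow [ABH16, HWX16]. Removing the low-rank part of an interaction matrix by Gaussian integration is classical; see [KLR22]. Our concentration estimates rest on [EKZ22, HT21].

**Organization of the paper:** Section II states the results and Section III explains the ideas. Section IV describes the structure of a sample. Sections V and VI prove the two halves of the main theorem, and Section VII treats the edges. Section VIII lists open problems.

## II. Problem setup and main results

**Definition 1 (Mean-field SIBM).** Let $n$ be even and $\beta=\tau/d$.

(i) $X$ is uniform on the balanced vectors in $\{\pm1\}^n$.

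(ii) Given $X$, each pair $ij$ is an edge of $G$ independently with probability $\frac dn(1+\lambda X_iX_j)$.

(iii) Given $G$, the samples $Y=(\sigma^1,\dots,\sigma^m)$ are independent with law

$$
P_{\sigma|G}(\sigma)\ \propto\ \exp\Big(\beta\sum_{ij\in E(G)}\sigma_i\sigma_j-\frac{\alpha}{n}\sum_{i<j}\sigma_i\sigma_j\Big).\tag{1}
$$

The law (1) is that of [Ye20], reparametrized, and $\alpha=0$ gives the standard ferromagnetic Ising model. We assume the following throughout.

- **(A1)** The constants $\lambda\in(0,1)$, $\tau>0$ and $\alpha$ satisfy $0\le\alpha<(1-\lambda)\tau$ and $\tau-\alpha\ne1$.
- **(A2)** Both $d$ and $\sqrt n/d$ grow faster than every power of $\log n$.

The upper bound on $\alpha$ is the weak-repulsion condition, written $\alpha<b\beta$ in [Ye20]. The value $\tau-\alpha=1$ is the critical temperature.

**Main Problem:** *How many samples are needed to estimate $X$ better than chance, to recover $\pm X$ exactly, and to locate the edges of $G$?*

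Put $\tau_1=\tau-\alpha$ and $\tau_2=\lambda\tau$, so that $\tau_1>\tau_2>0$. Let $\rho$ be the largest root of $\rho=\tanh(\tau_1\rho)$, and let $v=1-\rho^2$. Thus $\rho>0$ exactly when $\tau_1>1$. Define

$$
(\mu_*,\Delta_*)=\begin{cases}\big(\sqrt{2\log n}-\sqrt{2\log d},\ \sqrt{2\log d}\big), & d\le n^{1/4},\\[2pt] \big(\sqrt{\log(n/d^2)},\ \sqrt{\log(n/d^2)}\big), & d\ge n^{1/4},\end{cases}
$$

$$
m^*=\frac{\mu_*^2}{\beta^2v^2},\qquad m^\dagger=\frac{2\log(n/d)}{\beta^2v^2}.
$$

We have $\mu_*\ge\Delta_*$, and (A2) gives $\Delta_*^2/\log\log n\to\infty$.

**Theorem 1.** *Let $\epsilon=\epsilon_n\in(0,\frac12]$ satisfy $\epsilon\mu_*\Delta_*/\log\log n\to\infty$. In particular, $\epsilon$ may be constant.*

*(i) If $m\ge(1+\epsilon)m^*$, then Algorithm 1 below runs in polynomial time and outputs $\pm X$ with probability $1-o(1)$.*

*(ii) If $m\le(1-\epsilon)m^*$, then $I(X;Y)=o(n)$, and every estimator $\hat X\in\{\pm1\}^n$ satisfies $\hat X\cdot X/n\to0$ in probability.*

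For $d=n^\gamma$, the theorem locates the transition to any relative precision much larger than $\log\log n/\log n$. The threshold does not depend on the contrast $\lambda$.

**Theorem 2.** *Fix $\epsilon\in(0,\frac12]$.*

*(i) If $m\ge(1+\epsilon)m^\dagger$, then a polynomial-time estimator $\hat E$ satisfies $|\hat E\,\triangle\,E(G)|/(nd)\to0$ in probability.*

*(ii) If $m\le(1-\epsilon)m^\dagger$, then every estimator $\hat E$ that outputs $O(nd)$ pairs satisfies $|\hat E\cap E(G)|/(nd)\to0$ in probability, even if it is given $X$.*

For $d=n^\gamma$, the ratio $m^*/m^\dagger$ equals $\frac{1-\sqrt\gamma}{1+\sqrt\gamma}$ when $\gamma\le\frac14$ and $\frac{1-2\gamma}{2-2\gamma}$ when $\gamma\ge\frac14$. It is always below $1$, and it tends to $0$ as $\gamma\to\frac12$.

**Notation.** Constants $c,C$ may depend on $\lambda,\tau,\alpha$, and $\tilde O(\cdot)$ hides a fixed power of $\log n$. A quantity is *negligible* if it is eventually smaller than every power of $1/n$. We write $\|\cdot\|$ for the operator norm of a matrix and for the total variation norm of a signed measure. The adjacency matrix is $A$. The variable $Z_0$ is standard normal, and $Q(z)=\mathbb P(Z_0\ge z)$.

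## III. Sketch of the proof

### A. Why is $m^*$ the threshold?

An edge creates a correlation of about $\beta v$ between its endpoints. The normalized empirical correlation of $i$ and $j$ is therefore roughly $N(\mu A_{ij},1)$, where $\mu=\beta v\sqrt m$. Each vertex has $n$ such statistics, of which about $d$ are shifted.

Identifying the shifted statistics requires $\mu^2>2\log(n/d)$. Labeling the vertex only requires detecting which community holds more of them. This is a sparse mixture detection problem, and its boundary is $\mu_*$.

This picture is only a heuristic, because the $\binom n2$ statistics are computed from $nm=o(n^2)$ dependent bits.

### B. The algorithm

**Algorithm 1.** The inputs are $Y,d,\beta,\alpha,\epsilon$. Set $m_0=\lceil d^2\rceil$, $m_1=\lceil(1+\epsilon/2)m^*\rceil$ and $\mu=\beta v\sqrt{m_1}$.

1. If $\rho>0$, multiply each sample by the sign of its sum.
2. Let $\hat M$ be the average of $m_0$ samples. On $m_1$ further samples, compute
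$$\xi_i^t=\frac{\sigma^t_i-\hat M_i}{(1-\hat M_i^2)^{1/2}},\qquad Z_{ij}=\frac1{\sqrt{m_1}}\sum_t\xi_i^t\xi_j^t .$$
3. Set $\Phi_{ii}=0$ and $\Phi_{ij}=\phi(Z_{ij})$, where
$$\phi(z)=\frac{(d/n)L(z)}{1+(d/n)L(z)},\qquad L(z)=e^{\mu z-\mu^2/2}.$$
4. Maximize $\langle\Phi,\Theta\rangle$, to additive accuracy $1/n$, over $\Theta\succeq0$ with unit diagonal and $\mathbf 1^T\Theta\mathbf 1=0$. Output the signs of the first row of $\Theta$.

We control the dependence among the entries of $\Phi$ with a matrix Poincaré inequality.

### C. The converse

We change the label of a vertex $o$ by moving its edges to the other community one at a time. We show that each move costs $o(1/d)$ in total variation.

When $\rho>0$, we cannot simply reveal the rest of the graph. An edge $oj$ shifts the magnetization of $j$, and an observer who knew all other edges would see this shift. We therefore erase the spins of a set $R$ of slightly fewer than $n/d$ vertices, which loses only $o(n)$ information. An edge from $o$ to $j$ can then be disguised as an edge from $R$ to $j$.

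## IV. Samples are mixtures of weakly coupled Ising models

For a symmetric matrix $W$ with zero diagonal and a field $f$, let

$$\nu_f(\sigma)\propto\exp\big(\tfrac12\sigma^TW\sigma+f\cdot\sigma\big).$$

Write $M=M(f)$ for its mean, $\Sigma$ for its covariance, and $V_i=1-M_i^2$. With $g=f+W\sigma$, the mean of $\sigma_i$ given the other spins is $\tanh g_i$. Let $\partial_iF$ be the change in $F$ when spin $i$ is flipped, and let $\Gamma(F)=\sum_i(\partial_iF)^2$. The next two lemmas are proved in the Appendix.

**Lemma 1.** *Suppose $\|W\|\le w\le\frac14$. The following hold for all fields, with absolute constants.*

*(a) $\operatorname{Var}F\le C\,\mathbb E\Gamma(F)$. For $F$ with values in symmetric matrices and integers $q\ge1$,*
$$\big(\mathbb E\operatorname{tr}(F-\mathbb EF)^{2q}\big)^{1/2q}\le Cq\,\big(\mathbb E\operatorname{tr}\Gamma(F)^q\big)^{1/2q}.$$
*Both inequalities also hold for products of such measures.*

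*(b) $\|\Sigma\|\le C$, and $0\le\log\mathbb Ee^{u\cdot(\sigma-M)}\le C\|u\|_2^2$ for all $u$.*

*(c) $\|M-\tanh f\|_2\le w\sqrt n$ and $\|\Sigma-\operatorname{diag}V\|\le Cw$.*

*(d) $\sum_{j\ne i}(\Sigma_{ij}-V_iV_jW_{ij})^2\le Cw^4$ for every $i$.*

*(e) $\|M(f)-M(f')\|_{\ell_2(\mathcal I)}\le\|f-f'\|_{\ell_2(\mathcal I)}+Cw\|f-f'\|_2$ for every set $\mathcal I$ of vertices.*

**Lemma 2.** *In the same setting, let $M^e$ be the mean after the coupling of the pair $e$ is changed by $\beta$ or $-\beta$. If $\psi$ is a polynomial of degree at most $2$ with bounded coefficients, then for all $b\in\mathbb R^n$,*
$$\sum_e\Big(\sum_jb_j\big[\psi(M_j^e)-\psi(M_j)\big]\Big)^2\le C\beta^2n^2\|b\|_\infty^2.$$

Now fix $X=x$. Let $W=\beta(A-\mathbb EA)$, and let $f_h=h_1\mathbf 1+h_2x$ for $h\in\mathbb R^2$. By Gaussian integration, (1) is the $\sigma$-marginal of the density proportional to

$$
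\exp\Big(\tfrac12\sigma^TW\sigma+f_h\cdot\sigma-\frac{nh_1^2}{2\tau_1}-\frac{nh_2^2}{2\tau_2}\Big).\tag{2}
$$

Given $h$, the sample has law $\nu_{f_h}$. Let $\pi$ be the law of $h$, and call $\chi=\operatorname{sign}(h_1)$ the *phase*.

**Proposition 1.** *There is a deterministic $\hat h=\tau_1\rho+O(d^{-1/2})$, equal to $0$ if $\rho=0$, with the following property. Put $M^\circ=M(\hat h\mathbf 1)$, and call $h$ typical if $|h-\chi(\hat h,0)|\le\log n/\sqrt n$. With probability $1-o(1/d)$, the graph is good, meaning that:*

*(i) $\|W\|\le Cd^{-1/2}$ and $\|W\mathbf 1\|_\infty+\|Wx\|_\infty=\tilde O(d^{-1/2})$;*

*(ii) $\|M^\circ-\rho\mathbf 1\|_\infty=\tilde O(d^{-1/2})$;*

*(iii) atypical $h$ have negligible $\pi$-probability;*

*(iv) $\|M(f_h)-\chi M^\circ\|_\infty=\tilde O(1/d)$ for typical $h$.*

*The same holds after one vertex is deleted from each community.*

*Proof.* The argument applies to both vertex sets. By [LR15, Theorem 5.2], $\|A-\mathbb EA\|\le C\sqrt d$ with probability at least $1-n^{-10}$. The rest of (i) is Bernstein's inequality. In particular, all degrees are $d+\tilde O(\sqrt d)$, and the rows of $W$ have bounded $\ell_1$ norm.

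By Lemma 1(c), the continuous function $z\mapsto\mathbb E_G[\mathbf 1\cdot M(z\mathbf 1)]/n-z/\tau_1$ is within $O(d^{-1/2})$ of $\tanh z-z/\tau_1$. The latter vanishes at $\tau_1\rho$, with derivative $v-1/\tau_1<0$. So the former has a root $\hat h=\tau_1\rho+O(d^{-1/2})$. If $\rho=0$, we take the root $0$.

For (ii), let $M'$ be the mean in the model with field $\hat h\mathbf 1$ and vertex $i$ removed, and let $W_i$ be row $i$ of $W$. Summing over the other spins and using Lemma 1(b) gives

$$\operatorname{artanh}M^\circ_i=\hat h+W_i\cdot M'+O(1/d).$$

Since $M'$ is independent of $W_i$, Bernstein's inequality gives $W_i\cdot M'=\tilde O(d^{-1/2})$.

For (iii), let $\mathcal F(h)$ be the logarithm of the sum of (2) over $\sigma$. With $\psi(z)=\log\cosh z-z^2/(2\tau_1)$, put

$$\mathcal F_0(h)=\log 2+\tfrac12\psi(h_1+h_2)+\tfrac12\psi(h_1-h_2)-\frac{h_2^2}{2}\Big(\frac1{\tau_2}-\frac1{\tau_1}\Big).$$

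By (A1), the only global maxima of $\mathcal F_0$ are $\pm(\tau_1\rho,0)$, and they are nondegenerate. By (i) and Lemma 1(c),

$$\mathcal F/n=\mathcal F_0+O\big(d^{-1/2}(1+|h|)\big),\qquad \nabla^2\mathcal F/n=\nabla^2\mathcal F_0+O(d^{-1/2}).$$

So all but $e^{-cn}$ of the mass of $\pi$ lies in small fixed discs around these maxima, on which $\nabla^2\mathcal F\preceq-cnI$.

The gradient $\nabla\mathcal F(\hat h,0)=(\mathbf 1\cdot M^\circ-n\hat h/\tau_1,\ x\cdot M^\circ)$ has mean zero, by the choice of $\hat h$ and the symmetry between the communities. If $G^e$ is $G$ with the pair $e$ toggled, the Efron–Stein inequality gives

$$
\operatorname{Var}F(G)\le\frac{2d}{n}\,\mathbb E\sum_e\big(F(G^e)-F(G)\big)^2.\tag{3}
$$

By Lemma 2, both coordinates of the gradient have variance $O(n/d)$. The event $\|W\|>\frac14$ contributes $o(1)$ here. Hence $|\nabla\mathcal F(\hat h,0)|\le\sqrt{n\log n}$ with probability $1-o(1/d)$.

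Strong concavity now gives $\mathcal F(h)\le\mathcal F(\hat h,0)-c\log^2n$ for atypical $h$ in the discs. Also $|\nabla\mathcal F|\le Cn$ on bounded sets, so $\int e^{\mathcal F}\ge cn^{-2}e^{\mathcal F(\hat h,0)}$. This proves (iii). The same gradient bound shows that $\pi$ has density at most $Cn^2$ at typical $h$.

Finally, Lemma 1(d) gives $\sum_j|\Sigma_{ij}|=O(\sqrt n/d)$ for every field. Since $\Sigma$ is the Jacobian of $M$, (iv) follows. ∎

## V. Exact recovery in polynomial time when $m\ge(1+\epsilon)m^*$

Since $\epsilon\mu_*^2\to\infty$, we have $m_0+m_1\le m$. Also $d^2\le m_1=\tilde O(d^2)$.

Fix a good graph. If $\rho>0$, then by Lemma 1(b) the sign used in Step 1 equals the phase, except with negligible probability. By spin-flip symmetry, we may therefore condition on the fields and assume that sample $t$ has law $\nu_{f_{h^t}}$, with $h^t$ within $\log n/\sqrt n$ of $(\hat h,0)$.

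Hoeffding's inequality and Proposition 1(iv) give $\|\hat M-M^\circ\|_\infty=\tilde O(1/d)$ with probability $1-o(1)$, and we condition on such an $\hat M$. Expectations in this section are over the remaining $m_1$ independent samples. Define

$$q_0=\mathbb E\phi(Z_0),\qquad q_1=\mathbb E\phi(Z_0+\mu),\qquad S=dq_1 .$$

Because $\phi\le(d/n)L$, we have $q_0\le d/n$ and $\mathbb E\phi(Z_0)^2\le S/n$.

**Lemma 3.** *The signal $S$ grows faster than every power of $\log n$. In particular, $q_0=o(q_1)$.*

*Proof.* Let $z=\mu_*+\Delta_*$ and $\Delta=(z-\mu)_+$. In both ranges of $d$, we have $\Delta_*^2\le2\log d$ and $z^2/2-\Delta_*^2=\log(n/d^2)$. Now $q_1\ge Q(\Delta)\phi(\mu+\Delta)$ and $L(\mu+\Delta)\ge e^{(z^2-\Delta^2)/2}$. Therefore

$$S\ge\frac{c}{\sqrt{\log n}}\min\Big\{de^{-\Delta^2/2},\ \frac{d^2}{n}e^{z^2/2-\Delta^2}\Big\}\ge\frac{c}{\sqrt{\log n}}\,e^{(\Delta_*^2-\Delta^2)/2}.$$

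Since $\mu\ge(1+\epsilon/5)\mu_*$, we get $\Delta_*^2-\Delta^2\ge\Delta_*\min\{\Delta_*,\epsilon\mu_*/5\}\gg\log\log n$. Finally, $q_0/q_1\le d^2/(nS)$. ∎

**Lemma 4.** *For every $i$,*
$$\sum_j\big|\mathbb E\Phi_{ij}-q_0-(q_1-q_0)A_{ij}\big|=o(S),\qquad \sum_j\mathbb E\Phi_{ij}=O(d),\qquad \sum_j\mathbb E\Phi_{ij}^2=O(S).$$

*Proof.* The variables $\xi_i^t$ are bounded, with mean $\tilde O(1/d)$ and second moment $1+\tilde O(1/d)$. Moreover, $V_i=v+\tilde O(d^{-1/2})$ and $W_{ij}=\beta A_{ij}+O(1/n)$. So Lemma 1(d), which in particular gives $\Sigma_{ij}=O(1/d)$, yields

$$\operatorname{Var}Z_{ij}=1+\tilde O(1/d),\qquad \mathbb EZ_{ij}=\mu A_{ij}+\eta_{ij}+\tilde O(1/d),\qquad \sum_j\eta_{ij}^2=\tilde O(1).$$

Call a pair *exceptional* if $|\eta_{ij}|>1/\log n$. Each row has $\tilde O(1)$ exceptional pairs.

We use Cramér's theorem in the following form [CFS13, Proposition 4.6]. A standardized sum of $m_1$ independent, uniformly bounded variables with total variance at least $cm_1$ has upper tail $Q(z)\big(1+O((1+z^3)/\sqrt{m_1})\big)$ for $0\le z\le c'm_1^{1/6}$.

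Apply this to $\pm Z_{ij}$ within $C\sqrt{\log n}$ of the mean, and use monotonicity beyond that range. For nonexceptional pairs and all real $z$, we obtain

$$
\mathbb P(Z_{ij}\ge z)=\Big(1+O\big(|\eta_{ij}|\sqrt{\log n}\big)+\tilde O(1/d)\Big)Q(z-\mu A_{ij})+O(n^{-3}).\tag{4}
$$

Integrate (4) against $\phi'\ge0$ and use Cauchy–Schwarz on the $\eta_{ij}$. The first sum in the lemma is then at most

$$\tilde O\big(q_0(\sqrt n+n/d)+q_1\sqrt d+1\big)=\tilde O(1+S/\sqrt d)=o(S).$$

The second bound follows from the first. For the third, integrate (4) against $(\phi^2)'$ and use $\mathbb E\phi(Z_0)^2\le S/n$. ∎

**Lemma 5.** *With probability $1-o(1)$, $\ \|\Phi-\mathbb E\Phi\|+\|(\Phi-\mathbb E\Phi)x\|_\infty=\tilde O(\sqrt S)$.*

*Proof.* We first show that, except with probability $e^{-m_1}$,

$$
\frac1{m_1}\sum_t(\xi^t\cdot u)^2=\tilde O\Big(\|u\|_2^2+\frac{\|u\|_1^2}{m_1}\Big)\quad\text{for all }u\in\mathbb R^n.\tag{5}
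$$

The means $\mathbb E\xi^t$ contribute $\tilde O(\|u\|_1^2/d^2)$. For the centered vectors and a fixed unit $u$, Lemma 1(b) bounds the left side by $\log^2n$, except with probability $e^{-cm_1\log^2n}$. A net of size $(5n)^{m_1}$ extends this to all $m_1$-sparse unit vectors, up to a constant factor. For general $u$, sort the coordinates by magnitude and cut them into blocks of size $m_1$. The $\ell_2$ norms of the blocks sum to at most $\|u\|_2+\|u\|_1/\sqrt{m_1}$, which proves (5).

Let $\psi\in\{\phi,\phi^2\}$, and let $\Psi_{ij}=\psi(Z_{ij})$ with zero diagonal. We have $|\psi'|\le2\mu\psi$ and $|\psi''|\le C\mu^2\psi$. Flipping $\sigma_i^t$ changes only row and column $i$ of $\Psi$, by a vector $y^{i,t}$ with entries

$$y_j^{i,t}=c_{i,t}\,\psi'(Z_{ij})\,\xi_j^t/\sqrt{m_1}+\tilde O(\Psi_{ij}/m_1)\quad(j\neq i),\qquad |c_{i,t}|\le C.$$

Hence $\sum_t(y_j^{i,t})^2=\tilde O(\Psi_{ij}^2)$. By (5), for every vector $z$,

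$$
\sum_t(y^{i,t}\cdot z)^2=\tilde O\Big(\sum_j\Psi_{ij}^2z_j^2+\frac1{d^2}\Big(\sum_j\Psi_{ij}|z_j|\Big)^2\Big).\tag{6}
$$

Take $q=\lceil\log n\rceil$. The failure of (5) contributes $o(1)$ to all $L^q$ norms below. For a row sum $U=\sum_j\Psi_{ij}$, the preceding bounds and $\Psi_{ij}\le1$ give $\Gamma(U)=\tilde O(U+U^2/d^2)$. By Lemma 1(a),

$$\|U\|_{L^{2q}}\le\mathbb EU+\tilde O\big(1+\|U\|_{L^{2q}}^{1/2}+\|U\|_{L^{2q}}/d\big),$$

so $\|U\|_{L^{2q}}=\tilde O(1+\mathbb EU)$. By Lemma 4, the maxima $U_k=\max_i\sum_j\Phi_{ij}^k$ therefore satisfy $\|U_1\|_{L^{2q}}=\tilde O(d)$ and $\|U_2\|_{L^{2q}}=\tilde O(S)$.

Now take $\psi=\phi$. We have

$$z^T\Gamma(\Phi)z=\sum_{i,t}\big(z_i^2\|y^{i,t}\|_2^2+(y^{i,t}\cdot z)^2\big).$$

So (6) bounds both $\|\Gamma(\Phi)\|$ and each $\Gamma((\Phi x)_i)$ by $\tilde O(U_2+U_1^2/d^2)$, whose $L^q$ norm is $\tilde O(S)$. Lemma 1(a) and Markov's inequality finish the proof. ∎

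*Proof of Theorem 1(i).* Let $S'=\lambda d(q_1-q_0)\sim\lambda S$. By Lemmas 3–5 and Proposition 1(i), for some scalar $c_0$,

$$\Phi=c_0\mathbf 1\mathbf 1^T+\frac{S'}{n}xx^T+\Xi,\qquad \|\Xi\|+\|\Xi x\|_\infty=o(S).$$

Set $B=S'I+\operatorname{diag}\big(x_i(\Xi x)_i\big)-\frac{S'}nxx^T-\Xi$. Then $Bx=0$, and $B\succeq\frac{S'}2I$ on $x^\perp$. For every feasible $\Theta$,

$$\langle\Phi,xx^T-\Theta\rangle=\langle B,\Theta\rangle\ge\frac{S'}{2n}\sum_{i,j}(1-x_ix_j\Theta_{ij}).$$

All summands are nonnegative. Thus any $\Theta$ within $1/n$ of the optimum has the sign pattern of $xx^T$. ∎

## VI. No estimator beats random guessing when $m\le(1-\epsilon)m^*$

We may take $m=\lfloor(1-\epsilon)m^*\rfloor$. In this section $\mu=\beta v\sqrt m$.

Let $R$ contain equally many vertices from each community, with $|R|\sim n/(d\log^Kn)$. The constant $K$ is chosen in Section VI-B. We write $Y_{R^c}$ for the samples with the spins in $R$ erased.

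**Proposition 2.** *Suppose the balanced labelings $x$ and $x'$ differ only at two vertices $o,o'\notin R$. Then the laws of $Y_{R^c}$ under $x$ and $x'$ are at total variation distance $o(1)$.*

### A. Proof of Proposition 2

Let $G_0$ be the graph induced on the vertices other than $o,o'$. It has the same law under both labelings. Let $\mathcal V_\pm$ be its vertices outside $R$ with label $\pm1$.

Fix sets $N,N'\subset\mathcal V_+\cup\mathcal V_-$ of sizes $d+\tilde O(\sqrt d)$. Join $o'$ to $N'$. Join $o$ to $N$ and to one more uniformly random vertex of $\mathcal V_\pm$, allowing a double edge. Let $\mathbb P^\pm$ be the resulting law of $Y_{R^c}$, averaged over $G_0$.

**Lemma 6.** *Uniformly in $N$, $N'$ and $\kappa\in[1,2]$,*
$$\|\mathbb P^+-\mathbb P^-\|\le o(1/d)+\tilde O\big(n^{1/\kappa-1}e^{(\kappa-1)\mu^2/2}\big).$$

We first deduce the proposition. With probability $1-o(1)$, the vertices $o,o'$ are nonadjacent, have no neighbors in $R$, and have degrees $d+\tilde O(\sqrt d)$. Given the numbers $(k_+,k_-)$ of neighbors in $\mathcal V_+$ and $\mathcal V_-$, each neighborhood is uniform. Changing a label exchanges the laws of $k_+$ and $k_-$.

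So the two laws are linked by $O(d)$ steps, each moving one neighbor to the other community. Allowing a double edge costs $O(d/n)=o(1/d)$ per step. Take $\kappa=1+\Delta_*/\mu_*$. In both ranges of $d$, substitution shows that $dn^{1/\kappa-1}e^{(\kappa-1)\mu_*^2/2}=1$. The total distance is therefore at most

$$o(1)+\tilde O\big(e^{-\epsilon\mu_*\Delta_*/2}\big)=o(1).$$

*Proof of Lemma 6.* **Step 1: the new edge is a rewired edge from $R$.** Let $\mathcal P_\pm$ be the set of pairs $a=(r,j)$ with $r\in R$, $x_r=\pm1$ and $j\in\mathcal V_\pm$. Write $x_a=x_j$. Let $\mathcal A$ be the set of such pairs that are edges of $G_0$. Put $p=(1+\lambda)d/n$ and

$$T=p|\mathcal P_+|\asymp d|R|,\qquad \langle F_a\rangle=\frac1T\sum_{a\in\mathcal A}F_a .$$

For $a=(r,j)\in\mathcal A$, let $P_a$ be the law of $Y_{R^c}$, given $G_0$, when the edge $rj$ is deleted and $j$ is the extra neighbor of $o$.

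The event $a\in\mathcal A$ has probability $p$ and is independent of the other edges. So $\mathbb E\langle\mathbb 1[x_a=\pm1]P_a\rangle$ is the law obtained by choosing a uniform pair $(r,j)\in\mathcal P_\pm$, forcing it to be a non-edge, and joining $j$ to $o$. This law is within $O(p)$ of $\mathbb P^\pm$. It thus suffices to bound $\mathbb E\|\langle x_aP_a\rangle\|$.

Except with negligible probability, all degrees are at most $2d$ and every vertex has at most $\log n$ neighbors in $R$. In that case $\langle1\rangle\le C$. At a cost of $o(1/d)$, we assume these bounds and that $G_0$ is good.

**Step 2: latent variables.** Apply (2) to the spins of $G_0$. Let $s,s'$ be the spins at $o,o'$, and put $\omega=(h,s,s')$ and $\zeta=\chi s$. Before the rewiring, the spins of $G_0$ given $\omega$ have law $\nu_{f(\omega)}$, where

$$f(\omega)=f_h+su+s'u',\qquad u=\beta\mathbf 1_N-\frac\alpha n\mathbf 1,\qquad u'=\beta\mathbf 1_{N'}-\frac\alpha n\mathbf 1 .$$

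The law of $\omega$ is

$$\Pi(d\omega)\propto\pi(dh)\,e^{-\alpha ss'/n}\,\mathbb E_{\nu_{f_h}}e^{(su+s'u')\cdot\sigma}.$$

Since $\|u\|_1+\|u'\|_1\le C$, atypical $h$ remain negligible. For typical $h$, Lemma 1(b) and Proposition 1 show that the last factor is $\exp\big(\chi(s+s')\tau_1\rho+\tilde O(d^{-1/2})\big)$. Hence

$$\mathbb E_\Pi\zeta=\rho+\tilde O(d^{-1/2}).\tag{7}$$

Fix $\omega$ with $h$ typical. Let $M,\Sigma$ refer to $\nu_{f(\omega)}$, and put $e=M-\chi M^\circ$. Lemma 1(e) gives

$$\|e\|_2=\tilde O(1),\qquad \|e\|_{\ell_2(R)}+\|e\|_\infty=\tilde O(d^{-1/2}).$$

Define $\eta_a=|e_j|+|e_r|+|\Sigma_{rj}-\beta v^2|+d^{-3/2}$. Each $j$ lies in at most $\log n$ pairs of $\mathcal A$, and each $r$ in at most $2d$. Together with Lemma 1(d), this gives

$$\langle\eta_a^2\rangle=\tilde O(n^{-1}+d^{-3}),\qquad \max_a\eta_a=\tilde O(d^{-1/2}).\tag{8}$$

Let $\theta=\tanh\beta$. Up to a constant, the rewiring multiplies the Gibbs weight by $(1+\theta s\sigma_j)(1-\theta\sigma_r\sigma_j)$. The mean of this factor given $\omega$ is

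$$z_a(\omega)=1+\theta sM_j-\theta(M_rM_j+\Sigma_{rj})-\theta^2sM_r.\tag{9}$$

So the new law of $\omega$ is $\Pi_a\propto z_a\Pi$. Because $\sigma_r$ is erased, we may replace it in the factor by its mean given the other spins. Define

$$\ell_a(\omega,\sigma)=\frac{(1+\theta s\sigma_j)(1-\theta\sigma_j\tanh g_r)}{z_a(\omega)},\qquad L_a=\prod_{t=1}^m\ell_a(\omega^t,\sigma^t).$$

Then $P_a$ is a marginal of $\Pi_a^{\otimes m}\cdot L_a\cdot\bigotimes_t\nu_{f(\omega^t)}$.

Put $y_j=M_j^\circ-\rho=\tilde O(d^{-1/2})$. The quantity $c_a=1-\theta M_r^\circ M_j^\circ-\theta\beta v^2$ does not depend on $\omega$, and it equals $1-\theta\rho^2+\tilde O(d^{-3/2})$. For typical $h$, (9) therefore gives

$$
\frac{z_a}{c_a}=1+\zeta\vartheta(y_j)+\tilde O(\beta\eta_a),\qquad \vartheta(y)=\frac{\theta(\rho-\theta\rho+y)}{1-\theta\rho^2}.\tag{10}
$$

Let $\Pi^y\propto(1+\zeta\vartheta(y))\Pi$, and let $w_a$ be the density of $\Pi_a^{\otimes m}$ with respect to $(\Pi^0)^{\otimes m}$. Then

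$$
\|\langle x_aP_a\rangle\|\le\|\langle x_a\Pi_a^{\otimes m}\rangle\|+\mathbb E\big|\langle x_aw_a(L_a-1)\rangle\big|,\tag{11}
$$

where the expectation is over independent $\omega^t\sim\Pi^0$ and $\sigma^t\sim\nu_{f(\omega^t)}$.

**Step 3: the first term of (11).** By (10), the chi-square divergence of $\Pi_a$ from $\Pi^{y_j}$ is $\tilde O(\beta^2\,\mathbb E_\Pi\eta_a^2)$. Atypical $h$ contribute negligibly, because all density ratios are bounded. By Pinsker's inequality and (8), replacing each $\Pi_a$ by $\Pi^{y_j}$ changes the first term by $\tilde O(n^{-1/2}+d^{-3/2})$.

The measures $(\Pi^y)^{\otimes m}$ form an exponential family with statistic $\sum_t\zeta^t$ and natural parameter $\operatorname{artanh}\vartheta(y)$. The $k$-th derivative in the natural parameter has norm $O(m^{k/2})$. Since $\beta\sqrt m=\tilde O(1)$, the first three derivatives in $y$ have norm $\tilde O(1)$. Taylor expansion at $y=0$ gives

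$$\|\langle x_a\Pi_a^{\otimes m}\rangle\|=\tilde O\Big(\sum_{k=0}^2|\langle x_ay_j^k\rangle|+n^{-1/2}+d^{-3/2}\Big).$$

Write $T\langle x_ay_j^k\rangle=\sum_jx_jb_j(M_j^\circ-\rho)^k$, where $b_j$ counts the pairs $(r,j)\in\mathcal A$. Under the unconditioned law of $G_0$, this sum has mean zero, by the symmetry that exchanges the communities and preserves $R$.

Now apply (3). Changes in $b$ contribute $O(T)$ to the variance, and changes in $M^\circ$ contribute $\tilde O(n/d)$ by Lemma 2. So $\mathbb E|\langle x_ay_j^k\rangle|=\tilde O(n^{-1/2})$. By (A2), the first term of (11) is $o(1/d)$ on average.

**Step 4: the second term of (11).** By (8) and (10), the chi-square divergence of $\Pi_a$ from $\Pi^0$ is $\tilde O(d^{-3})$. Hence $\mathbb Ew_a^2\le2$.

By (7) and Hoeffding's inequality, except with negligible probability, every $h^t$ is typical and

$$\frac1m\sum_t(\zeta^t-\rho)^2=v+\tilde O(d^{-1/2}).$$

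By Cauchy–Schwarz, the exceptional event contributes negligibly to (11). Fix $\omega^1,\dots,\omega^m$ outside it.

We have $\mathbb E\ell_a=1$ and $\ell_a=1+\theta(F-\mathbb EF)+O(\beta^2)$, where $F=(s-\tanh g_r)\sigma_j$. The variable $\tanh g_r$ has mean $\chi\rho+\tilde O(d^{-1/2})$ and variance $O(1/d)$. Thus $\operatorname{Var}F=v(\zeta-\rho)^2+\tilde O(d^{-1/2})$, and

$$\mathbb E\ell_a^\kappa=1+\frac{\kappa(\kappa-1)}2\beta^2v(\zeta-\rho)^2+\tilde O(d^{-5/2}).$$

Multiplying over the samples gives $\mathbb EL_a^\kappa\le2e^{\kappa(\kappa-1)\mu^2/2}$. Let $\Lambda=n^{1/\kappa}e^{(\kappa-1)\mu^2/2}$ and $\tilde L_a=\min(L_a,\Lambda)$. Then $\mathbb EL_a^\kappa\le2\Lambda^\kappa/n$, so

$$\mathbb E(L_a-\tilde L_a)\le2\Lambda/n,\qquad \mathbb E\tilde L_a^2\le2\Lambda^2/n .$$

Flipping $\sigma_i^t$ changes $\tilde L_a$ by at most $C\beta J_{ia}\tilde L_a$, where $J_{ia}=\mathbb 1[i=j]+|W_{ri}|$. The degree bounds of Step 1 give $\sum_iJ_{ia}\le C$ and

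$$\sum_aJ_{ia}\le\log n+2d\,\big(\beta\log n+C|R|/n\big)\le C\log n.$$

Hence $\|J\|^2\le C\log n$. By Lemma 1(a),

$$\operatorname{Var}\langle x_aw_a\tilde L_a\rangle\le\frac{Cm\beta^2\log n}{T^2}\sum_aw_a^2\,\mathbb E\tilde L_a^2=\tilde O\Big(\langle w_a^2\rangle\frac{\Lambda^2}{n^2}\Big).$$

Adding the truncation error and averaging over the $\omega^t$ bounds the second term of (11) by $\tilde O(\Lambda/n)$. This proves Lemma 6 and Proposition 2. ∎

### B. Proof of Theorem 1(ii)

Given $X$, choose $R$ uniformly among the admissible sets, and reveal $(R,X_R)$. This costs $O(|R|\log n)=o(n)$ information, and everything below is conditional on it. The remaining labels are uniform and balanced.

*The retained spins.* Reveal the remaining labels one at a time. Given $X_{<i}$, the completions with $X_i=1$ and $X_i=-1$ can be coupled to differ by one transposition, whenever both values are possible. By Proposition 2, the two conditional laws of $Y_{R^c}$ are at distance $o(1)$, uniformly. So $I(X_i;Y_{R^c}\mid X_{<i})=o(1)$, and $I(X;Y_{R^c})=o(n)$.

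*The erased spins.* Apply (2) to the whole graph and reveal the $m=o(n)$ phases. We bound the remaining information in $Y_R$ by a difference of two entropies.

The entropy of $Y_R$ given the phases is at most its cross-entropy against independent spins of mean $\chi^t\rho$. Its entropy given $(Y_{R^c},X,G,h^1,\dots,h^m)$ is at least the sum of the entropies of each spin given all the others. The difference is a sum of binary relative entropies, so

$$I(X;Y_R\mid Y_{R^c})\le m\log2+Cm\sum_{r\in R}\mathbb E(\tanh g_r-\chi\rho)^2.$$

By Lemma 1(b) and Proposition 1, each expectation is $\tilde O(1/d)$, with a power of $\log n$ that does not depend on $K$. For large $K$, the right side is $o(n)$. Therefore $I(X;Y)=o(n)$.

Finally, fix $\delta>0$. If $X$ were independent of $Y$, the event $|\hat X\cdot X|\ge\delta n$ would have probability at most $e^{-c\delta^2n}$. By data processing, its true probability is at most $(I(X;Y)+\log2)/(c\delta^2n)=o(1)$. ∎

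## VII. The edges become visible only at $m^\dagger$

*Proof of Theorem 2(i).* Compute $Z_{ij}$ as in Algorithm 1, with $m_1=\lceil(1+\epsilon/2)m^\dagger\rceil$. Output the pairs with $Z_{ij}\ge\sqrt{(2+\epsilon/2)\log(n/d)}$. The derivation of (4) is unchanged. It shows that a nonexceptional non-edge is output with probability $o(d/n)$, and that a nonexceptional edge is missed with probability $o(1)$. There are only $\tilde O(n)=o(nd)$ exceptional pairs. ∎

*Proof of Theorem 2(ii).* Fix $X=x$, a deterministic estimator and $\delta>0$. Take $m=\lfloor(1-\epsilon)m^\dagger\rfloor$ and $\mu=\beta v\sqrt m$.

Color each edge red independently with probability $d^{-1/2}$. With probability $1-o(1)$, the graph is good, all $h^t$ are typical, and all red degrees are at most $2\sqrt d$. If $|\hat E\cap E(G)|\ge2\delta nd$, then with probability $1-o(1)$ the set $\hat E$ contains $k=\lceil\delta n\sqrt d\rceil$ red edges. We show that this last event has probability $o(1)$.

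For a set $F$ of $k$ red edges, with adjacency matrix $A_F$, put

$$H=\beta\sum_{ij\in F}(\sigma_i-\chi\rho)(\sigma_j-\chi\rho),\qquad \nu^s\propto e^{-sH}\nu_{f_h},\qquad \psi(s)=\log\mathbb E_{\nu^0}e^{-sH},\qquad |s|\le1.$$

The interaction matrix of $\nu^s$ is $W-s\beta A_F$, which has norm $O(d^{-1/2})$. So Lemma 1 applies.

Let $y^s$ be the mean of $\sigma-\chi\rho\mathbf 1$ under $\nu^s$. Part (c) gives $\|y^s\|_2=\tilde O(\sqrt{n/d})$. Parts (a) and (b) give

$$\operatorname{Var}H\le C\big(\beta^2k+\|y^s\|_2^2/d\big)=O(nd^{-3/2}),$$

and hence $\|y^s-y^0\|_2=O(\sqrt n\,d^{-3/4})$. Now

$$-\psi'(s)=\beta\sum_{ij\in F}\Sigma_{ij}+\frac\beta2(y^s)^TA_F\,y^s .$$

By part (d), the first term is $(1-s)\beta^2v^2k+\tilde O(nd^{-7/4})$. The second varies with $s$ by $\tilde O(nd^{-7/4})$. Since $\beta^2k\asymp nd^{-3/2}$,

$$\psi(s)=s\psi'(0)+\tfrac12s^2\beta^2v^2k+o(\beta^2k).$$

Let $\mathcal L_F$ be the likelihood ratio of $\nu^0$ to $\nu^1$ over all $m$ samples, given the fields. For $s=\epsilon/2$,

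$$\mathbb E\mathcal L_F^s=\exp\sum_t\big(\psi_t(-s)+s\psi_t(1)\big)=\exp\big((s+s^2+o(1))k\mu^2/2\big).$$

By Markov's inequality, $\mathcal L_F>e^{(1+\epsilon)k\mu^2/2}$ has probability $e^{-\Omega(k\log n)}$. There are at most $2^{n\sqrt d}$ red sets. So with probability $1-o(1)$, all of them satisfy $\mathcal L_F\le(n/d)^{(1-\epsilon^2)k}$.

On these events, we take a union bound over $F$ and $G'=G\setminus F$, and change the measure to $\nu^1$. We use three facts.

- The probability that $G=G'\cup F$ with $F$ red is at most $\mathbb P(G=G')(3\sqrt d/n)^k$.
- The fields have joint density at most $(Cn^2)^m$, and each lies in a bounded set.
- Given $G'$ and the fields, $\nu^1$ depends on $F$ only through its degree sequence, which takes at most $n^n$ values.

Whatever the samples, $\hat E$ has at most $\binom{O(nd)}{k}\le(C\sqrt d)^k$ subsets of size $k$. The probability that one of them is red is therefore at most

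$$o(1)+(Cn^2)^m\,n^n\,(Cd/n)^k\,(n/d)^{(1-\epsilon^2)k}.$$

This is $o(1)$, because $k\gg n\gg m$. ∎

## VIII. Future directions

Three regimes are outside our results. At the critical temperature $\tau-\alpha=1$, the field $h$ has larger fluctuations and the proof of Proposition 1 fails, although we expect Theorem 1 to hold with $v=1$. For $d\gg\sqrt n$, we expect the model to behave like that of [BRS19], with weak and exact recovery separated by a factor of order $\log n$. For bounded or logarithmic degrees, our approximations are not accurate enough. It would also be interesting to find the limiting overlap inside the transition window of Theorem 1.

## Appendix: Auxiliary lemmas used in Section IV

*Proof of Lemma 1.* (a) Theorem 1 of [EKZ22] states that, for an interaction matrix $0\preceq J\prec I$ and any field, the continuous-time Glauber dynamics has spectral gap at least $1-\|J\|$. Take $J=W+wI$, which defines the same measure. Since the flip rates are at most $1$, the carré du champ is at most $\Gamma$. This gives the variance bound.

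The polynomial moment theorem of [HT21] states that a reversible process with Poincaré constant $C_P$ satisfies the displayed matrix inequality, with constant $O(q\sqrt{C_P})$ and with its carré du champ in place of $\Gamma$. This gives the second bound. A product of such measures is an Ising model with a block-diagonal interaction matrix, so it is also covered.

(b) Apply (a) to linear functions. Then use that the Hessian of the log-Laplace transform at $u$ is the covariance under the field $f+u$.

(c) The first bound follows from $M=\mathbb E\tanh g$ and $\|W\sigma\|_2\le w\sqrt n$. The variable $\sigma_i-\tanh g_i$ is orthogonal to all functions of the other spins. So $\Sigma$ agrees with $\operatorname{Cov}(\tanh g,\sigma)$ off the diagonal. For a unit vector $u$,

$$\partial_j(u\cdot\tanh g)=-2\sigma_j\sum_iu_i\operatorname{sech}^2(g_i)W_{ij}+O\Big(\sum_i|u_i|W_{ij}^2\Big).$$

The matrix $(W_{ij}^2)$ has row sums at most $w^2$, so $\Gamma(u\cdot\tanh g)\le Cw^2$. By (a) and (b), $\|\operatorname{Cov}(\tanh g,\sigma)\|\le Cw$. Removing the diagonal at most doubles the norm.

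(d) Expand around $\mathbb Eg_i$ to get

$$\tanh g_i=b+(1-b^2)\,W_i\cdot(\sigma-M)+F,\qquad b=\tanh\mathbb Eg_i.$$

By (b), $\mathbb EF^2\le Cw^4$, and so $b=M_i+O(w^2)$. For $j\ne i$,

$$\Sigma_{ij}=(1-b^2)(W\Sigma)_{ij}+\operatorname{Cov}(F,\sigma_j).$$

By (b), the last term has $\ell_2$ norm $O(w^2)$ in $j$. By (c), so does $(W\Sigma)_{ij}-W_{ij}V_j$.

(e) Integrate the Jacobian $\Sigma$ along the segment from $f'$ to $f$, and use (c). ∎

*Proof of Lemma 2.* Write $\sigma_e=\sigma_i\sigma_j$ for $e=ij$. Since $e^{\pm\beta\sigma_e}\propto1\pm\sigma_e\tanh\beta$, we have $M^e-M=c_e\operatorname{Cov}(\sigma,\sigma_e)$ with $|c_e|\le2\beta$. In particular, $\|M^e-M\|_2\le C\beta$.

With $F=\sum_jb_j\psi'(M_j)\sigma_j$ and $k_e=\operatorname{Cov}(F,\sigma_e)$, the inner sum in the lemma is thus $c_ek_e+O(\beta^2\|b\|_\infty)$. By Lemma 1(a), $\operatorname{Var}\big(\sum_ek_e\sigma_e\big)\le Cn\sum_ek_e^2$. Hence

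$$\sum_ek_e^2=\operatorname{Cov}\Big(F,\sum_ek_e\sigma_e\Big)\le\Big(Cn\operatorname{Var}(F)\sum_ek_e^2\Big)^{1/2}.$$

So $\sum_ek_e^2\le Cn\operatorname{Var}F\le Cn^2\|b\|_\infty^2$, which proves the lemma. ∎
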